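# Safety under Causal Consistency for Any Number of Clients: A View-Based Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that safety of finite-state threads is decidable under strong release/acquire memory when the number of threads is unbounded and every thread may use read-modify-writes. For this model, that answers a question left open by Lahav and Boker. The result extends to dynamic thread creation, transactional causal consistency and parallel snapshot isolation. The proof uses a centralised store with partial client views, and rests on the fact that two views with the same snapshot can be merged without changing it. We also classify all replicated data types given by finite monoids. With unboundedly many clients, regular safety properties are decidable exactly when the monoid satisfies $xx=x$ and $xyxzx=xyzx$. With a fixed number of clients, they are decidable for every finite monoid.

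## 1 Introduction

Causal consistency is a standard guarantee of both replicated databases and shared memories. Libraries that run on such systems are meant to work for any number of clients. The corresponding verification problem is *parameterised safety*: given finite-state client code, can some number of clients reach a bad state? There are two sources of infinity. The number of clients is unbounded, and each client may lag arbitrarily far behind the others.

We first recall what is known. Under the release/acquire model (RA) of C/C++, safety is undecidable for a fixed number of threads [1], even without read-modify-writes (RMWs) [6]. Godbole, Krishna and Meyer [8] obtain decidable parameterised fragments of RA by forbidding compare-and-swap in the replicated threads. They show that allowing it causes undecidability, even for loop-free code. Lahav and Boker [13, 14] prove that safety is decidable for a fixed number of threads under *strong release/acquire* (SRA), also called causal convergence. They leave parameterised programs open, a case that is decidable under total store order [2]. Their proof uses words over an alphabet that contains the thread identifiers, so it does not apply to all numbers of threads at once.

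We solve the parameterised problem for SRA using the central idea of Xiong, Cerone, Raad and Gardner [20]. They describe a distributed database by one centralised, multi-version store and a partial *view* for each client. Whether a transaction may commit depends only on the current store and view. They use this semantics to verify protocols and prove robustness, and do not study decidability. We work with a variant of it (§3) and exploit the fact that causally closed views can be united. This lets us describe what a client needs from the store by a finite tree that mentions no client identifiers (§4).

The argument applies beyond registers. Let the updates of a data type form a finite monoid, and let a read return the product of the visible updates in commit order. We prove decidability whenever the monoid is a *regular band*, a class that includes last-writer-wins registers, first-writer-wins registers and all semilattices. For every other finite monoid, checking regular safety properties is undecidable (§5). The unbounded number of clients is responsible: for a fixed number, every finite monoid is decidable (§4.3).

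We give three applications (§6). Parameterised safety is decidable under SRA, under transactional causal consistency (CC) and parallel snapshot isolation (PSI), and under RA for programs without write/write races. In each case all clients may synchronise atomically.

## 2 Overview

**Example.** Take three registers with initial value $0$. Two clients run the following code, neither seeing the other:

$$A:\ [x:=1];\,[z:=1] \qquad\qquad B:\ [y:=1];\,[z:=1].$$

A third client with an empty view can read $z=1$ and later $x=0$, by seeing only $B$. It can also read $z=1$ and later $y=0$, by seeing only $A$. Now suppose it reads $z=1$ and passes its view to two further clients, one of which is to read $x=0$ and the other $y=0$. This is impossible.

Thus the sequences of reads available to a client do not determine what it can make happen. Lahav and Boker separate the two reads of $z$ by recording the writer. We instead record the branching, as a tree with root $z=1$ and children $x=0$ and $y=0$. We call such a tree a *demand*.

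**Merging Views.** We compute demands backwards from the bad state. When a client needs to see a transaction, part of its demand is copied to the author of that transaction, whose dependencies it will inherit. The two clients may satisfy their copies with different views, whereas a real execution needs one view that serves both. We take the union. For each register, the last write in the union is the last write in one of the two views, so the union keeps every value on which they agree.

**Views as Names.** Now consider a counter that saturates at $2$. Two views that each contain one increment both read $1$. Their union reads $1$ only if the increments are the same. Increments therefore act as names with an equality test, from which clients can build an unbounded linked list. We show that every monoid other than a regular band yields such names.

## 3 Operational Model

### 3.1 Stores and Client Views

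Write $[n]=\{1,\dots,n\}$. A *data type* is a finite monoid $M$ with identity $\mathsf{id}$, whose elements are called updates.

**Definition 3.1 (Regular bands).** A monoid is a *regular band* if $xx=x$ and $xyxzx=xyzx$ for all elements $x,y,z$.

The *register* over a finite set $V$ is the monoid $V\uplus\{\mathsf{id}\}$ with $vv'=v'$ for $v,v'\in V$. Here $\mathsf{id}$ is read as the initial value. Registers are regular bands. So are first-writer-wins registers, max-registers, grow-only sets over a finite universe, and products of these. Counters that saturate at $2$ or more, and counters modulo $p\geq2$, are not.

Fix a finite set of keys. A *write set* is a partial map from keys to $M$.

**Definition 3.2 (Stores and views).** A *store* $K$ is a sequence of transactions $1,\dots,n$. Transaction $i$ has a label, which determines a write set $W_i$, and a dependency set $D_i\subseteq[i-1]$. A *view* of $K$ is a set $u\subseteq[n]$ such that $i\in u$ implies $D_i\subseteq u$.

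The union of two views is a view. Unlike [20], we record dependencies in the store and keep views closed at all times.

**Definition 3.3 (Snapshots).** For a key $k$, let $w_k(u)$ be the word of updates $W_i(k)$, taken over the transactions $i\in u$ that write $k$, in increasing order. The key is *fresh* in $u$ if $u$ contains the last transaction of $K$ that writes $k$, or if there is none. The *snapshot* $\mathsf{snap}(K,u)$ gives, for each key $k$, the product of $w_k(u)$ and whether $k$ is fresh.

There are finitely many snapshots. Freshness is used to express RMWs and write-conflict detection.

### 3.2 Operational Semantics

**Definition 3.4 (Programs).** A *program* has finite sets $Q$ of client states and $G$ of monitor states, initial states $q_0\in Q$ and $g_0\in G$, a finite multiset $I$ over $Q$, and finitely many *rules*

$$r:\quad (g;\ q_1,\dots,q_a)\xrightarrow{\ o\,/\,W\ }(g';\ q'_1,\dots,q'_b).$$

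Here $a\geq1$, $b\geq0$, $o$ is a snapshot and $W$ is a write set.

A *configuration* consists of a store $K$, a monitor state, and a finite multiset of clients, each with a state and a view of $K$. An *initial* configuration has the empty store, monitor state $g_0$, the clients $I$, and any number of further clients in state $q_0$.

If $K$ has $n$ transactions and the monitor is in state $g$, rule $r$ fires as follows.

1. Choose distinct clients in states $q_1,\dots,q_a$.
2. Choose a view $u$ that contains their views and satisfies $\mathsf{snap}(K,u)=o$.
3. Append transaction $n+1$ with label $r$, write set $W$ and dependency set $u$.
4. Move the monitor to $g'$. Replace the chosen clients by clients in states $q'_1,\dots,q'_b$, each with view $u\cup\{n+1\}$.

Rules with $b>1$ create clients, and rules with $a>1$ join them. A program is *static* if $a=b=1$ in every rule. It is *bounded* if it is static and $q_0$ occurs in no rule, so that only the clients $I$ act.

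The monitor is a finite automaton that reads the steps in commit order. It carries no view. It can express a regular safety property, or model a lock service outside the store. Ordinary assertions need only one monitor state.

A *target* is a monitor state together with a finite multiset of client states. The *reachability problem* asks whether some initial configuration leads to a configuration with that monitor state and at least those clients. Safety is its complement.

**Theorem 3.5 (Classification).** *Let $M$ be a finite monoid.*

1. *If $M$ is a regular band, reachability is decidable for all programs over $M$.*
2. *Otherwise it is undecidable, even for static programs with three keys.*
3. *For every $M$, it is decidable for bounded programs.*

*The algorithms are uniform in $M$.*

## 4 Decidability: Summaries and Demand Trees

We isolate the property of views that the algorithm needs, give the algorithm, and then establish the property in two cases.

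### 4.1 Summaries and Constraints

**Definition 4.1 (Summaries).** A *summary* for a program assigns an element $\sigma_K(u)$ of a finite set $S$ to each view $u$ of each reachable store $K$. It comes with a map $\mathsf{obs}$ from $S$ to snapshots, and maps $\mathsf{in}_r,\mathsf{out}_r:S\to S$ for each rule $r$, such that:

- **(S1)** $\mathsf{snap}(K,u)=\mathsf{obs}(\sigma_K(u))$.
- **(S2)** Suppose a reachable store $K'$ extends $K$ by one transaction $n+1$ with label $r$. For a view $u'$ of $K'$, put $u=u'\setminus\{n+1\}$. Then $\sigma_{K'}(u')$ is $\mathsf{in}_r(\sigma_K(u))$ if $n+1\in u'$, and $\mathsf{out}_r(\sigma_K(u))$ otherwise.
- **(S3)** If $\sigma_K(u)=\sigma_K(v)$, then $\sigma_K(u\cup v)=\sigma_K(u)$.

The algorithm receives $S$, these maps, and the summary $s_0$ of the empty view of the empty store.

**Definition 4.2 (Demands).** A *demand* is a finite, possibly empty, rooted forest $F$ with nodes labelled in $S$. A *witness* for $F$ above a view $u$ maps each node $x$ to a view $h(x)\supseteq u$ such that:

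- $\sigma_K(h(x))$ is the label of $x$;
- $h(x)\subseteq h(y)$ whenever $x$ is an ancestor of $y$.

**Definition 4.3 (Constraints).** A *constraint* consists of a monitor state and a finite multiset of *entries* $(q,F)$, with $q\in Q$ and $F$ a demand. A configuration *satisfies* it if the monitor states agree and the entries can be assigned to distinct clients so that the client for $(q,F)$ is in state $q$ and has a witness for $F$ above its view.

A target is a constraint whose demands are all empty.

Write $F\preceq F'$ if there is a label-preserving map from $F$ to $F'$ that preserves the relation "ancestor of or equal to". Write $C\preceq C'$ if the two constraints have the same monitor state and there is an injection taking each entry $(q,F)$ of $C$ to an entry $(q,F')$ of $C'$ with $F\preceq F'$. Both relations are decidable.

**Lemma 4.4.** *If $C\preceq C'$, every configuration satisfying $C'$ satisfies $C$. Moreover, $\preceq$ is a well-quasi-order: every infinite sequence of constraints has indices $i<j$ with $C_i\preceq C_j$.*

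*Proof.* For the first claim, compose each witness with the map between the demands.

Kruskal's theorem [12] states that finite rooted trees over a finite label set are well-quasi-ordered by injections that preserve labels and least common ancestors. Such injections preserve ancestors. Adding a root with a new label to each forest shows that demands are well-quasi-ordered. So are entries, since $Q$ is finite. Higman's lemma [10] states that finite sequences over a well-quasi-order are well-quasi-ordered by embedding as a pointwise dominated subsequence. Apply it to the lists of entries, and use the finiteness of $G$. ∎

### 4.2 Backward Reachability

**Definition 4.5 (Predecessors).** Let $C$ be a constraint with monitor state $g'$. The set $\mathsf{pre}(C)$ consists of all constraints obtained by the following choices.

1. Choose a rule $r:(g;q_1,\dots,q_a)\xrightarrow{o/W}(g';q'_1,\dots,q'_b)$ and an element $s\in S$ with $\mathsf{obs}(s)=o$.
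2. Assign some entries of $C$ to distinct outputs of $r$ with matching states. Call these entries *new* and the others *old*.
3. In each demand, *mark* a set of nodes closed under descendants. In a new entry, mark all nodes.
4. Replace the label of each marked node by a preimage under $\mathsf{in}_r$, and that of each unmarked node by a preimage under $\mathsf{out}_r$. Write $F^\circ$ for the relabelled $F$.

Let $T$ be the tree with a root labelled $s$ and, below it, disjoint copies of the marked subforests of all the $F^\circ$. The resulting constraint has monitor state $g$, an entry $(q,F^\circ)$ for each old entry $(q,F)$, and the entries $(q_1,T),\dots,(q_a,T)$.

The marked nodes stand for the views that contain the transaction being undone. The set $\mathsf{pre}(C)$ is finite and computable.

**Lemma 4.6 (Exact predecessors).** *A reachable configuration satisfies a member of $\mathsf{pre}(C)$ if and only if it has a successor satisfying $C$.*

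*Proof.* Let its store $K$ have $n$ transactions.

Suppose that firing $r$ with view $u$ gives a successor satisfying $C$. Fix an assignment of entries to clients, and witnesses $h'$. Call an entry new if its client was produced by the step. Mark $x$ if $n+1\in h'(x)$. The marked sets are closed under descendants, and include all nodes of new entries.

Put $h(x)=h'(x)\setminus\{n+1\}$, which is a view of $K$, and relabel $x$ by $\sigma_K(h(x))$. This is allowed by (S2). Choose $s=\sigma_K(u)$, which is allowed by (S1). For each old entry, $h$ witnesses $F^\circ$ above the unchanged view of its client. For marked $x$, closure of $h'(x)$ gives $u=D_{n+1}\subseteq h(x)$. Hence mapping the root to $u$ and each marked $x$ to $h(x)$ witnesses $T$ above the view of every client consumed by the step. These clients are distinct from those of the old entries. So the configuration satisfies the resulting member of $\mathsf{pre}(C)$.

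Conversely, suppose it satisfies a constraint built as in Definition 4.5. Let $h_1,\dots,h_a$ be the witnesses for the $a$ copies of $T$, and put

$$h(x)=h_1(x)\cup\dots\cup h_a(x).$$

By (S3), $h$ witnesses $T$ above the views of all $a$ clients. By (S1), they can fire $r$ with the view $u=h(\mathrm{root})$. For an old entry $e$, let $h_e$ be its witness. Define

$$
h'(x)=\begin{cases}
h(x)\cup\{n+1\} & x\text{ in a new entry},\\
h_e(x)\cup h(x)\cup\{n+1\} & x\text{ marked, in an old entry }e,\\
h_e(x) & x\text{ unmarked, in an old entry }e.
\end{cases}
$$

These are views of the new store, because $h(x)\supseteq u=D_{n+1}$. In the second case, $h_e(x)$ and $h(x)$ have the same summary, so their union has that summary by (S3). In all cases, (S2) now shows that the summary of $h'(x)$ is the original label of $x$.

The map $h'$ is monotone along each branch, since marks are closed under descendants. Each $h'(x)$ contains the view of the relevant client: $u\cup\{n+1\}$ for a new entry, and the unchanged view for an old one. Thus the successor satisfies $C$. ∎

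**Theorem 4.7.** *Reachability is decidable for programs given with a summary.*

*Proof.* Start with the set $\mathcal C$ containing only the target. While there are $C\in\mathcal C$ and $C'\in\mathsf{pre}(C)$ such that no member of $\mathcal C$ is $\preceq C'$, add $C'$ to $\mathcal C$. This terminates by Lemma 4.4.

By Lemma 4.6 and induction on the order of insertion, a reachable configuration satisfying a member of $\mathcal C$ can reach the target. Conversely, take a run from an initial configuration to the target. By Lemmas 4.4 and 4.6 and backward induction, each of its configurations satisfies a member of the final $\mathcal C$.

It remains to test whether some initial configuration satisfies a given constraint. The empty store has only one view. So this holds exactly when the monitor state is $g_0$, every node has label $s_0$, and the entry states other than $q_0$ form a submultiset of $I$. ∎

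When the target is reachable, the final set $\mathcal C$ also gives the least number of initial clients that suffices.

### 4.3 Example Summaries

For a word $w$, let $\mathsf{first}(w)$ keep only the first occurrence of each letter, and let $\mathsf{last}(w)$ keep only the last.

**Proposition 4.8 (Regular bands).** *Every program over a regular band has a computable summary.*

*Proof.* For each key $k$, let $\sigma_K(u)$ record $\mathsf{first}(w_k(u))$, $\mathsf{last}(w_k(u))$ and the freshness bit. There are finitely many such records.

For (S1), the words $w$ and $ww$ have the same product by idempotence. The identity $xyxzx=xyzx$ lets us delete any occurrence of a letter that is neither its first nor its last. Doing so throughout $ww$ leaves $\mathsf{first}(w)\,\mathsf{last}(w)$. Hence the record determines the product.

For (S2), only the records of written keys change. The map $\mathsf{out}_r$ clears their freshness bits. The map $\mathsf{in}_r$ sets those bits and appends the update $m$, using $\mathsf{first}(wm)=\mathsf{first}(\mathsf{first}(w)m)$ and $\mathsf{last}(wm)=\mathsf{last}(\mathsf{last}(w)m)$.

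For (S3), let $u$ and $v$ have the same record for $k$. The same letters then occur in $w_k(u)$, $w_k(v)$ and $w_k(u\cup v)$. Let $f_u(m)$ be the first transaction in $u$ that writes $m$ to $k$. Then $f_{u\cup v}=\min(f_u,f_v)$. If $f_u(m)<f_u(m')$ and $f_v(m)<f_v(m')$, the same strict inequality holds for the minima. So the order of first occurrences is preserved. The same argument with maxima applies to last occurrences. Finally, the freshness bit of the union is the disjunction of two equal bits. ∎

**Proposition 4.9 (Bounded programs).** *Every bounded program over a finite monoid has a computable summary.*

In a bounded program, a view is determined by one cut point per client. We summarise the interval between each pair of cut points in a way that is stable under taking maxima. The construction is in Appendix A.

Theorem 4.7 and these two propositions prove parts 1 and 3 of Theorem 3.5.

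## 5 Undecidability: Views as Names

### 5.1 Naming Schemes

Let $B=b_1\cdots b_\ell$ be a word over $M$, called a *block*. The positions of $B^m$ are the pairs in $[m]\times[\ell]$, ordered lexicographically. The product of a set of positions is the product of their letters in this order. Given $X,Y,Z\subseteq[\ell]$, define

$$V_j^m=\big([j-1]\times X\big)\ \cup\ \big(\{j\}\times Y\big)\ \cup\ \big(\{j+1,\dots,m\}\times Z\big).$$

**Definition 5.1 (Naming schemes).** A *naming scheme* consists of $B,X,Y,Z$ and a set $\mathsf{Acc}\subseteq M$ such that, for every $m\ge1$:

- **(N1)** the product of each $V_j^m$ lies in $\mathsf{Acc}$;
- **(N2)** for $i\neq j$, no set of positions containing $V_i^m\cup V_j^m$ has its product in $\mathsf{Acc}$.

Condition (N2) covers supersets because a client may always enlarge its view.

**Lemma 5.2.** *Every finite monoid that is not a regular band has a naming scheme.*

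The proof is in Appendix B.

### 5.2 Simulating a Turing Machine

We now prove part 2 of Theorem 3.5. Let $R$ be a nondeterministic letter-to-letter finite transducer, and let $a_0$, $\square$ and $\mathsf{halt}$ be distinct letters. Consider sequences with $w_1=a_0$ and $(w_n\square,\,w_{n+1})\in R$. It is undecidable whether some such sequence reaches a word containing $\mathsf{halt}$, since $R$ can perform one step of a Turing machine on a configuration padded with a blank. We simulate these sequences by a static program with keys $k_0$, $k_1$ and $k_*$.

**Roles and Transfers.** The monitor dictates the order of all steps. A client's role is part of its state, and new participants are drawn from the clients in state $q_0$. Unless stated otherwise, a step writes nothing and is enabled under every snapshot.

To *transfer* a view, the sender writes $\mathsf{id}$ to $k_*$. In the next step, the receiver requires $k_*$ to be fresh. The receiver's view then contains the sender's. The sender need not learn anything.

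**Cells and Links.** Before round $n$, there are $n$ clients called *cells*, which spell $w_n$. Cell $j$ stores its letter, the parity of $j$, and whether it is first or last.

*Link* $j$ connects cells $j$ and $j+1$. It is represented by the $\lceil j/2\rceil$-th block of updates on the key $k_{j\bmod2}$. When this key carries $m$ blocks, let $\mathsf{name}(j)$ be the set of transactions at the positions $V^m_{\lceil j/2\rceil}$.

Two further clients $A_0$ and $A_1$ collect the $X$-positions on $k_0$ and $k_1$. The multiset $I$ consists of these two clients and cell $1$.

**Rounds.** With $p=n\bmod2$, round $n$ proceeds as follows.

1. New clients, called writers $1,\dots,\ell$, write $b_1,\dots,b_\ell$ to $k_p$ in this order, one update each.
2. A new client becomes the last cell $n+1$, with letter $\square$. Cells $n$ and $n+1$ are tagged for this round. Both receive the views of $A_p$ and of the writers in $Y$. Then $A_p$ receives the views of the writers in $X$.
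3. The first cell is selected and becomes *current*. Throughout the round, an untagged cell receives the views of the writers in $Z$ as soon as it is selected.
4. While the current cell is not last, select any non-first cell of the opposite parity as *candidate*. A new client, the *tester*, receives the views of both cells. It requires the product on $k_{p'}$ to lie in $\mathsf{Acc}$, where $p'$ is the parity of the current cell. The tester retires and the candidate becomes current.
5. The writers retire and the two tags are removed.

Whenever a cell becomes current, its letter is rewritten by a transition of $R$. The monitor keeps the state of $R$, starting each round in an initial state and requiring a final state at the end. It enters the target state after a completed round that produced $\mathsf{halt}$. All of this takes finitely many states.

**Soundness.** In every run, the following hold before round $n$.

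- The cells spell a valid $w_n$, and the updates on $k_0$ and $k_1$ are exactly the blocks of links $1,\dots,n-1$.
- For each $j<n$, the views of cells $j$ and $j+1$ contain $\mathsf{name}(j)$.
- Each $A_i$ sees all $X$-positions on $k_i$.

This is true initially. In round $n$, step 2 gives $\mathsf{name}(n)$ to both tagged cells and restores the condition on $A_p$. Each older name on $k_p$ grows by the $Z$-positions of the new block. Its cells are untagged, so they receive these positions before taking part in a test. Names on the other key do not change.

Suppose cell $j$ is current and cell $i$ is the candidate. Links $j$ and $i-1$ both lie on the tested key, and the tester's view contains both their names. By (N2), the test succeeds only if $i=j+1$. A completed round therefore visits all cells in order, applies $R$ correctly, and restores the invariant. So the target is reachable only if a valid sequence produces $\mathsf{halt}$.

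**Completeness.** Given such a sequence, start with enough clients and always select the next cell. At each step choose the smallest permitted view. This is the client's own view, or, on receiving a transfer, its union with the sender's view. The following then also hold before round $n$.

- For $j<n$, the updates on $k_{j\bmod 2}$ seen by cells $j$ and $j+1$ are exactly $\mathsf{name}(j)$.
- Each $A_i$ sees no updates on $k_0,k_1$ other than the $X$-positions on $k_i$.
- Cell $n$ sees no update on $k_{n\bmod2}$.

Indeed, each writer sees no update but its own, and the cells and the $A_i$ receive views only as listed in steps 2 and 3. Those transfers add exactly the required positions on $k_p$ and nothing on $k_{1-p}$. Each tester thus sees exactly one name on the tested key, and succeeds by (N1). The run reaches the target. ∎

## 6 Applications

A *parameterised program* consists of finitely many distinguished threads and arbitrarily many copies of one further thread. All threads are finite-state, over finitely many locations and values.

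### 6.1 Strong Release/Acquire

An execution graph has a program order $\mathsf{po}$, a reads-from relation $\mathsf{rf}$, and a modification order $\mathsf{mo}$ that totally orders the writes to each location. RMWs count as both reads and writes. Put $\mathsf{hb}=(\mathsf{po}\cup\mathsf{rf})^+$. Initial writes come first in $\mathsf{mo}$ and precede all other events in $\mathsf{hb}$. The graph is *SRA-consistent* [13, 16] if:

- **(A1)** $\mathsf{hb}\cup\mathsf{mo}$ is acyclic;
- **(A2)** no event $e$ reads from a write $w$ with $w\xrightarrow{\mathsf{mo}}w'\xrightarrow{\mathsf{hb}}e$ for some $w'$;
- **(A3)** no RMW $e$ reads from a write $w$ with $w\xrightarrow{\mathsf{mo}}w'\xrightarrow{\mathsf{mo}}e$ for some $w'$.

**Theorem 6.1.** *Safety of parameterised programs with RMWs is decidable under SRA.*

*Proof.* Use one register per location. A read requires its value in the snapshot. A plain write is enabled under every snapshot. An RMW requires both its read value and freshness of its location. Appendix C shows that this translation has exactly the reachable thread states of SRA. Registers are regular bands, so Theorem 3.5 applies. ∎

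The same proof covers thread creation, with the creating event preceding the child in $\mathsf{po}$. No primitive recursive algorithm exists, since none exists for a fixed number of threads [13].

### 6.2 Transactional Consistency Models

An abstract execution [5, 20] has a total arbitration order on transactions and a visibility relation contained in it. Each transaction runs on the snapshot formed by the last visible write to each key. CC requires visibility to be transitive and to contain the session order. PSI also requires any two writers of a key to be related by visibility.

**Theorem 6.2.** *Safety of parameterised transactional programs is decidable under CC and under PSI.*

*Proof.* For each client state and snapshot, compute the write sets and next states with which the next transaction can finish, and make each a rule. For PSI, keep only the rules in which every written key is fresh. Appendix C shows that the translation is exact, and Theorem 3.5 applies. ∎

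### 6.3 Release/Acquire without Write/Write Races

A *write/write race* is a pair of distinct writes to one location that are unordered by $\mathsf{hb}$. Lahav and Boker [13] prove that if no SRA-consistent execution of a program has such a race, then the program has the same reachable states under RA and SRA.

**Theorem 6.3.** *It is decidable whether all instances of a parameterised program are free of write/write races under SRA. For programs with this property, parameterised safety under RA is decidable.*

*Proof.* In the translation of Theorem 6.1, let the monitor detect a write to a location that is not fresh. We use the two constructions of Appendix C.

If a run has such a step, the preceding write to that location lies outside its dependency set. The two writes then race in the graph of the run. Conversely, convert an SRA-consistent graph into a run whose dependency sets are the $\mathsf{hb}$-predecessors. If every write in this run is fresh, consecutive writes to each location are ordered by $\mathsf{hb}$, so the graph has no race.

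Race freedom is thus decidable by Theorem 3.5. For the second claim, apply the cited result to each instance and use Theorem 6.1. ∎

## 7 Conclusions and Related Work

We have shown that safety under SRA, CC and PSI is decidable for any number of clients. Among data types given by finite monoids, the regular bands are exactly those for which regular safety properties are decidable in this setting.

Three questions remain. We have not determined the exact complexity of the decidable cases. Our undecidability proof uses the monitor, so it does not classify programs that have only ordinary assertions. Finally, we do not settle parameterised safety for weak or localised release/acquire [14, 19], where a read is not determined by one global order of writes.

**Related Work.** The centralised store, the partial views and the commit rule come from Xiong et al. [20]. Causal convergence for general sequential objects is studied by Perrin, Mostéfaoui and Jard [18].

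The closest work is that of Lahav and Boker [13, 14]. We owe to them the idea of describing a thread by its possible future observations, and the principle that observations following a write must also be possible for its author. Lahav, Dongol and Wehrheim [15] use sequences of whole snapshots in a program logic. What we add is the union property (S3) and the use of trees, which together remove thread identifiers, and the treatment of general data types. The saturation procedure in Theorem 4.7 is the standard one for well-structured systems [3, 7].

Beillahi, Bouajjani and Enea [4] decide robustness against transactional causal consistency. Robustness asks whether all executions are serialisable, and does not decide the safety of programs that tolerate weak behaviour.

The facts about bands used in Proposition 4.8 and Appendix B are classical [9, 11]. Encoding a tape by pairs of names is a standard technique for Petri nets with data (see [17]); the step specific to our setting is to obtain names that survive enlargement of views. The lists in Appendix A adapt the familiar device, from determinisation of automata, of ordering merging runs by age.

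## A Summaries for Bounded Programs

We prove Proposition 4.9. Give the $N$ active clients disjoint copies of the state set, which replaces the target by finitely many targets. The label of transaction $i$ now determines its client $c(i)$.

**Intervals.** Let $H$ be the finite product monoid with one copy of $M$ for each key $k$ and each set $A\subseteq[N]$. Associate with transaction $i$ the element $\eta_i\in H$ whose $(k,A)$-component is $W_i(k)$ if $c(i)\in A$ and $i$ writes $k$, and $\mathsf{id}$ otherwise. For $0\le i\le j\le n$, define

$$
\begin{aligned}
\eta(i,j)&=\eta_{i+1}\cdots\eta_j,\\
L(i,j)&=\mathsf{first}\big(\eta(0,j),\eta(1,j),\dots,\eta(i,j)\big),\\
\lambda(i,j)&=\big(L(i,j),\eta(i,j)\big).
\end{aligned}
$$

Each $L(i,j)$ is a list over $H$ without repetitions, so $\lambda$ has finite range. Write $L\cdot\beta$ for entrywise right multiplication. For $i\le j'\le j$,

$$L(i,j)=\mathsf{first}\big(L(i,j')\cdot\eta(j',j)\big).\tag{1}$$

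**Lemma A.1.** *If $\lambda(i,j)=\lambda(i',j')$, then $\lambda(\max(i,i'),\max(j,j'))$ has the same value.*

*Proof.* Assume $i\le i'$. If $j\le j'$ there is nothing to prove, so let $i\le i'\le j'<j$. The list $L(i,j)$ is a prefix of $L(i',j)$. With (1), this gives

$$|L(i,j)|\le|L(i',j)|\le|L(i',j')|=|L(i,j)|.$$

Hence the three lists are equal, and $\mathsf{first}$ deletes nothing when (1) is applied to $L(i',j')$. So right multiplication by $\eta(j',j)$ fixes every entry of $L(i',j')$. One of those entries is $\eta(i',j')$. Therefore $\eta(i',j)=\eta(i',j')$. ∎

**The Summary.** For a view $u$, let the *cut* $t_c$ be the last transaction of client $c$ in $u$, or $0$ if there is none. In a reachable store, each transaction depends on all earlier transactions of its client. Hence $u=\{i: i\le t_{c(i)}\}$. Add two more cuts, $t_\bot=0$ and $t_\top=n$.

For each ordered pair $(a,b)$ from $[N]\cup\{\bot,\top\}$, the summary records $\lambda(t_a,t_b)$ if $t_a\le t_b$, and the symbol "$>$" otherwise. It also records the freshness bits, which are handled as in Proposition 4.8.

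For (S1), the summary determines how the cuts are ordered. Let $t_a<t_b$ be consecutive distinct cuts. A transaction in $(t_a,t_b]$ belongs to $u$ exactly when its client lies in $A=\{c\in[N]:t_c\ge t_b\}$. The interval therefore contributes the $(k,A)$-component of $\eta(t_a,t_b)$ to key $k$. Multiplying these contributions in order gives the product of $w_k(u)$.

For (S2), the rule determines the acting client $c$ and the element $\beta=\eta_{n+1}$. The map $\mathsf{out}_r$ advances only $t_\top$. For $a\neq\top$, it computes $\lambda(t_a,n+1)$ from $\lambda(t_a,n)$ and $\beta$ by (1), and sets the entry $(\top,a)$ to "$>$". The entry $(\top,\top)$ becomes $\big(\mathsf{first}(L(n,n)\cdot\beta,\ \mathsf{id}),\ \mathsf{id}\big)$. The map $\mathsf{in}_r$ does the same, and then gives $c$ the entries of $\top$, since now $t_c=t_\top$.

For (S3), the cuts of a union are the pointwise maxima of the cuts. If two views order their cuts in the same way, so does their union. Lemma A.1 then preserves every entry. ∎

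## B Existence of Naming Schemes

We prove Lemma 5.2.

**Monoids That Are Not Idempotent.** Choose $a$ with $a^2\ne a$, and put $\mathsf{Acc}=\{a\}$.

If $a^t\neq a$ for all $t\geq2$, take $B=(a)$, $Y=\{1\}$ and $X=Z=\emptyset$. Each $V_j^m$ has product $a$. A set containing two of them has product $a^t$ for some $t\geq2$.

Otherwise $a^t=a$ for some $t\geq3$. Then $e=a^{t-1}$ satisfies $ee=e$ and $ea=ae=a$, and $e\neq a$ because $a$ is not idempotent. Take $B=(a,a^{t-2})$, $Y=\{1\}$ and $X=Z=\{1,2\}$. Each $V_j^m$ has product $e^{j-1}ae^{m-j}=a$. The union of two of them contains every position and has product $e$.

**Idempotent Monoids.** We use one standard fact. If $u$ and $v$ are words and every letter of $v$ occurs in $u$, then

$$uvu=u\quad\text{in }M.\tag{2}$$

To see this, let $u=u'cu''$ for a letter $c$. Then $u=u'cu''cu''\in ucM$. Repeating this for the successive letters of $v$ gives $u=uvt$ for some $t\in M$. Hence $uvu=uv\,uv\,t=uvt=u$.

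Since $M$ is not a regular band, there are $x,y,z$ such that $p=xyzx$ and $q=xyxzx$ differ. We claim that

$$xyz\notin xyxz\,M\qquad\text{or}\qquad yzx\notin M\,yxzx.$$

Otherwise idempotence gives $xyz=(xyxz)(xyz)$ and $yzx=(yzx)(yxzx)$. Then $p=q\,yzx$ and $p=xyz\,q$. So $qp=p=pq$, and hence $qpq=p$. But $qpq=q$ by (2), a contradiction.

In both cases take $B=(y,x,z)$ and $Y=\{1,3\}$.

*Case $xyz\notin xyxz\,M$.* Take $X=\{2\}$, $Z=\emptyset$ and $\mathsf{Acc}=\{s: xy\,s=xyz\}$. The product of $V_j^m$ is $yz$ or $xyz$, and both lie in $\mathsf{Acc}$.

Let $U\supseteq V_i^m\cup V_j^m$ with $i<j$, and let $s$ be its product. Let $(h,3)$ be the first position in $U$ with second coordinate $3$. Then $h\le i<j$, so $(h,2)\in V_j^m\subseteq U$. Thus $s=w\,xz\,t$, where $w$ is a product of $x$'s and $y$'s and $t\in M$. Collapsing repeated letters turns $xy\,w\,x$ into $(xy)^dx$ with $d\ge1$, which equals $xyx$. Hence $xy\,s\in xyxz\,M$, and $s\notin\mathsf{Acc}$.

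*Case $yzx\notin M\,yxzx$.* Take $X=\emptyset$, $Z=\{2\}$ and $\mathsf{Acc}=\{s: s\,zx=yzx\}$. The product of $V_j^m$ is $yz$ or $yzx$, and both lie in $\mathsf{Acc}$.

For $U$ and $s$ as before, let $(h,1)$ be the last position in $U$ with second coordinate $1$. Then $h\ge j>i$, so $(h,2)\in V_i^m\subseteq U$. Thus $s=t\,yx\,w$, where $w$ is a product of $x$'s and $z$'s. Since $x\,w\,zx=xzx$, we get $s\,zx\in M\,yxzx$, and $s\notin\mathsf{Acc}$. ∎

## C Relation to the Declarative Models

Both translations preserve the sequence of actions of each thread, and hence its final state. Local steps are treated as events that access no location.

**From Runs to SRA Graphs.** Take the transactions as events, add the initial writes, and let $\mathsf{mo}$ follow the commit order. Let a reading event $i$ read from the last write to its location in $D_i$, or from the initial write if there is none.

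Every non-initial $\mathsf{po}$- or $\mathsf{rf}$-predecessor of $i$ lies in $D_i$. Since $D_i$ is a view, so does every non-initial $\mathsf{hb}$-predecessor. Thus $\mathsf{hb}\cup\mathsf{mo}$ follows the commit order, which gives (A1). The choice of the source gives (A2). By freshness, an RMW reads from the last write to its location committed before it, which gives (A3).

**From SRA Graphs to Runs.** By (A1), list the non-initial events in an order extending $\mathsf{hb}\cup\mathsf{mo}$. Execute each event with the set of its non-initial $\mathsf{hb}$-predecessors as its view. This set is closed under dependencies and contains the thread's previous view.

By (A2), the source of a read is the last write to its location in this view, or the initial write if there is none. So the snapshot has the required value. By (A3), no write to that location lies between an RMW and its source, so the location is fresh.

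**CC and PSI.** Identify arbitration with the commit order, and let $j$ be visible to $i$ exactly when $j\in D_i$. Visibility is transitive exactly when every $D_i$ is a view. Given this, it contains the session order exactly when every $D_i$ contains the previous view of its client. The two notions of snapshot agree on values, so runs correspond exactly to CC executions.

Every written key is fresh exactly when each writer of a key sees the preceding writer of that key. By transitivity, this holds exactly when any two writers of a key are related by visibility, which is the additional requirement of PSI. ∎
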